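\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\clos}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[A short proof of Srzednicki's theorem]{A short proof of Srzednicki's theorem on the homological Conley index of Poincar\'e maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 37B30; Secondary: 37B35}

\keywords{Poincar\'e map; index pair; Conley index; shift equivalence}

\begin{abstract}
Let $(N,L)$ be an index pair for the time-$h$ map of a rotating local dynamical system. A theorem of R.~Srzednicki identifies the homological Conley index of the Poincar\'e map with the Leray reduction of a matrix $A$, obtained by carrying a basis of cycles of a section of $(N,L)$ once around the circle. We give a short proof of this theorem in its full generality. Long segments of trajectories define maps between the section of $N/L$ and the quotient space of an arbitrary index pair for the Poincar\'e map. In homology these maps form a shift equivalence between $A$ and the index map. The proof needs no modification of $(N,L)$, no Lyapunov function, and no index pair for the continuous-time system.
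\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider a local dynamical system $\phi$ on a space $X$, for instance the one generated by a vector field on a manifold, and an angle function $\theta\colon X\to\mathbb R/\mathbb Z$ which increases along trajectories. Following the points of the section $X_0=\theta^{-1}(0)$ for one turn defines the Poincar\'e map $\Pi$. An isolated invariant set $S$ of $\phi$ meets $X_0$ in an isolated invariant set $S_0$ of $\Pi$, and the homological Conley index $CH(S_0,\Pi)$ can be used to detect periodic and chaotic trajectories. Its definition calls for an index pair for $\Pi$, and so for control of trajectories over a whole turn. Numerically it is much easier to find an index pair $(N,L)$ for the time-$h$ map $\phi^h$ with a small $h$.

Mrozek, Srzednicki, and Weilandt \cite{msw} showed how to read $CH(S_0,\Pi)$ from such a pair when $\phi$ comes from a time-periodic equation whose period is a rational multiple of $h$, larger than $h$. Srzednicki \cite{s} extended the result to all rotating systems and all $h>0$; we recall his theorem as Theorem~\ref{thm:main}. His proof, the only one of the general case that we know of, leads from $(N,L)$ to an index pair for $\Pi$ through a chain of auxiliary index pairs, built with the help of results of \cite{msw} and a Lyapunov function. It then passes to a finite covering of $X$ and compares the pairs by several maps, each with its own proof of continuity.

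The proof given here leaves $(N,L)$ as it is and compares it directly with an \emph{arbitrary} index pair for $\Pi$. Both $\phi^h$ and $\Pi$ move points along trajectories of $\phi$, and a long orbit of either map in its index pair stays close to $S$ except near its ends. A long segment of a trajectory can therefore start as an orbit of one map and finish as an orbit of the other. This gives a single family of transition maps, with one proof of continuity and one composition rule. One member of the family is a power of the index map of $\Pi$, another induces a power of $A$ in homology, and the theorem follows.

The transition maps are modeled on those which Salamon \cite[Lem.\,4.7]{sal} and Robbin and Salamon \cite[Thm.\,6.3]{rs} use to compare two index pairs of one and the same system; see also Morita \cite{mor}, who splits the proof of continuity into openness and properness, as we do. What we add is their use between two different maps following the same trajectories. Two further ingredients come from \cite{s}: the algebraic criterion of Proposition~\ref{prop:leray}, and the device of pushing movable chains to a section by a fraction of a time step followed by iterates of the index map \cite[Sec.\,4.6]{s}. No result of \cite{msw} or \cite{s} is assumed.

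Section~\ref{sec:basic} fixes the terminology, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it. Three routine facts quoted in Section~\ref{sec:basic} are verified in Appendix~\ref{sec:app}.

\section{Basic notation and terminology}
\label{sec:basic}

\subsection{Topology and algebra}
For a compact metrizable pair $(N,L)$ we write $N/L=(N\setminus L)\cup\{\ast\}$ for the quotient space; the point $\ast$ is isolated if $L=\emptyset$. We use singular homology $H$ with coefficients in a field $\mathbb F$. The \emph{support} $|c|$ of a chain $c$ is the union of the images of the simplices occurring in $c$. If $N$ and $L$ are compact ANRs, the quotient map induces an isomorphism $H(N,L)\to H(N/L,\ast)$.

An endomorphism $\alpha$ of a graded vector space $V$ induces an injective endomorphism $\overline\alpha$ of $V/\bigcup_n\ker\alpha^n$. Its restriction to $\bigcap_n\operatorname{im}\overline\alpha^n$ is an automorphism $R\alpha$, the \emph{Leray reduction} of $\alpha$.

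\begin{prop}
\label{prop:leray}
Let endomorphisms $\alpha$ and $\beta$ be shift equivalent, that is, let
\[
\gamma\alpha=\beta\gamma,\quad \delta\beta=\alpha\delta,\quad
\delta\gamma=\alpha^r,\quad \gamma\delta=\beta^r
\]
for some graded linear maps $\gamma,\delta$ and some $r\geq1$. Then $R\alpha$ and $R\beta$ are conjugate.
\end{prop}

\subsection{Rotating systems and Poincar\'e maps}
Throughout, $X$ is a locally compact metrizable space, $\phi$ is a continuous-time local dynamical system on $X$ with open domain $D\subset X\times\mathbb R$, and $\phi^t:=\phi(\cdot,t)$. A continuous map $\theta\colon X\to\mathbb R/\mathbb Z$ is given. For $a\in\mathbb R$ and $Z\subset X$ put $X_a:=\theta^{-1}(a+\mathbb Z)$ and $Z_a:=Z\cap X_a$. Lifting $\theta$ along trajectories gives a continuous function $\vartheta\colon D\to\mathbb R$ with
\[
\vartheta(x,0)=0,\qquad \theta(\phi(x,t))=\theta(x)+\vartheta(x,t)\bmod 1.
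\]
We assume that $\phi$ is \emph{rotating}: $\vartheta(x,t)$ is strictly increasing in $t$. Let $T_a(x)$ be the solution $t$ of $\vartheta(x,t)=a$, if there is one. By monotonicity and the intermediate value theorem, $(x,a)\mapsto T_a(x)$ is continuous and has an open domain. The \emph{Poincar\'e map} is the partially defined map $\Pi(x):=\phi(x,T_1(x))$ of $X_0$. It is injective, and $\Pi^k(x)=\phi(x,T_k(x))$ for $k\in\mathbb Z$.

A \emph{segment} is a path $[0,t]\ni s\mapsto\phi(x,s)$; we identify it with the point $(x,t)\in D$. It \emph{lasts} $t$ and \emph{makes $\vartheta(x,t)$ turns}.

\begin{prop}
\label{prop:compact}
Let $Q\subset X$ be compact and let $b\geq0$. The segments in $Q$ which last at most $b$ form a compact subset of $D$, and so do the segments in $Q$ which make at most $b$ turns.
\end{prop}

In particular, for segments in $Q$, a bound on the duration gives a bound on the number of turns, and conversely.

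\subsection{Index pairs and the Conley index}
Let $f$ be a continuous map from an open subset of a locally compact metrizable space into that space. We write $\Inv Z$ for the union of the full orbits of $f$ contained in $Z$. A set $S$ is \emph{isolated invariant} if $S=\Inv W\subset\interior W$ for a compact $W$. As in \cite{s}, an \emph{index pair} for $S$ is a compact pair $(N,L)$ in the domain of $f$ such that $S=\Inv\clos(N\setminus L)\subset\interior(N\setminus L)$ and
\[
f(L)\cap N\subset L,\qquad \clos(f(N)\setminus N)\cap N\subset L.
\]
The last two inclusions have the following consequences for every $m\geq0$.
\begin{itemize}
\item[(I1)] If $x,f(x),\dots,f^m(x)\in N$ and $f^m(x)\notin L$, then none of these points is in $L$.
\item[(I2)] The set $\{x\colon x,f(x),\dots,f^m(x)\in N\setminus L\}$ is open in $N$.
\end{itemize}
The first is immediate. The second follows by induction, since every point of $N\setminus L$ has a neighborhood disjoint from both $L$ and $f(N)\setminus N$.

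The \emph{index map} $f_{(N,L)}\colon N/L\to N/L$ sends $x$ to $f(x)$ if $x,f(x)\in N\setminus L$, and to $\ast$ otherwise. It is continuous by (I1) and (I2). The \emph{homological Conley index} $CH(S,f)$ is the conjugacy class of $RH(f_{(N,L)})$, where $H(f_{(N,L)})$ acts on $H(N/L,\ast)$. This definition rests on the standard facts that every isolated invariant set has an index pair and that the class does not depend on the pair; see \cite{fr,m-tams,rs}.

\begin{prop}[cf.\ \cite{m-rm,s}]
\label{prop:invariant}
Let $h>0$ and let $(N,L)$ be an index pair for $S$ with respect to $\phi^h$. Then $S$ is a union of full trajectories of $\phi$, and $S_0$ is an isolated invariant set of $\Pi$.
\end{prop}

\subsection{Contiguous cycles}
Let $h>0$ and let $(N,L)$ be an index pair with respect to $\phi^h$. For $Z\subset X$ put
\[
\widetilde Z:=\{(x,a)\in X\times\mathbb R\colon x\in Z_a\},\qquad
\widetilde Z_{[0,1]}:=\widetilde Z\cap(X\times[0,1]).
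\]
Cycles $u,v$ of $(N_0,L_0)=(N_1,L_1)$ are \emph{contiguous over $[0,1]$} if
\begin{equation}
\label{eq:contiguous}
u\times0-v\times1=\partial c+d
\end{equation}
for a chain $c$ in $\widetilde N_{[0,1]}$ and a chain $d$ in $\widetilde L_{[0,1]}$. Here $u\times a$ is the image of $u$ under $x\mapsto(x,a)$. The pair $(u,v)$ is \emph{$h$-movable} if $c$ and $d$ can be chosen so that the lift of $\phi$ to $\widetilde X$ keeps $|c|$ in $\widetilde N$ and $|d|$ in $\widetilde L$ during the time interval $[0,h]$. In terms of the sets
\[
C:=\{x\colon\phi(x,[0,h])\subset N\},\qquad B:=\{x\colon\phi(x,[0,h])\subset L\},
\]
this means that $|c|\subset\widetilde C_{[0,1]}$ and $|d|\subset\widetilde B_{[0,1]}$.

\section{The main theorem}
\label{sec:main}

\begin{theorem}[{\cite[Thm.\,3.1]{s}}]
\label{thm:main}
Suppose that $h>0$, that $(N,L)$ is an index pair for $S$ with respect to $\phi^h$, and that $N_0$ and $L_0$ are ANRs. Let $u_1,\dots,u_n$ be cycles whose classes form a basis of $H(N_0,L_0)$, and let $A=[a_{ij}]$ be a graded $(n\times n)$-matrix over $\mathbb F$. If each $(u_j,\sum_ia_{ij}u_i)$ is an $h$-movable pair of contiguous cycles over $[0,1]$, then $CH(S_0,\Pi)$ is the conjugacy class of $RA$.
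\end{theorem}

As a by-product, the proof gives \cite[Cor.\,3.1]{s} in a form which needs no ANR assumption.

\begin{corollary}
\label{cor:homotopy}
Suppose that $h>0$ and that $(N,L)$ is an index pair for $S$ with respect to $\phi^h$. Let $F_a\colon(N_0,L_0)\to(C_a,B_a)$, $a\in[0,1]$, be maps such that $F_a(x)$ is continuous in $(x,a)$ and $F_0=\id$. Then $CH(S_0,\Pi)$ is the conjugacy class of $RH(\overline F_1)$, where $\overline F_1$ is the self-map of $N_0/L_0$ induced by $F_1$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{An outline of the proof}
We treat $\phi^h$ and $\Pi$ in parallel. Put
\[
f_1:=\phi^h,\quad X^1:=X,\quad (N^1,L^1):=(N,L),\qquad f_2:=\Pi,\quad X^2:=X_0,
\]
and let $(N^2,L^2)$ be any index pair for $S_0$ with respect to $\Pi$. From now on $i,j,l\in\{1,2\}$, and
\[
U^i:=N^i\setminus L^i,\qquad Y^i:=N^i_0/L^i_0.
\]
Thus $Y^1=N_0/L_0$, while $Y^2=N^2/L^2$ carries the index map of $\Pi$.

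\smallskip\noindent
\textbf{1st step.} For large $k$ we define maps $\Lambda^{ij}_k\colon Y^i\to Y^j$ which send a point either to its image under $\Pi^k$ or to $\ast$. They compose like iterates, and $\Lambda^{22}_k$ is the $k$-th iterate of the index map.

\noindent
\textbf{2nd step.} We show that $H(\Lambda^{11}_k)$ has the matrix $A^k$. Only here are the cycles and the ANR assumption used.

\noindent
\textbf{3rd step.} We observe that $\Lambda^{12}_k$ and $\Lambda^{21}_k$ induce a shift equivalence.

\subsection{Admissible segments}
A \emph{step} of $f_i$ is the segment from a point $x\in X^i$ to $f_i(x)$; it lasts $h$ or $T_1(x)$, respectively, and its end points are its \emph{vertices}. Let $Q$ be the union of all steps of $f_1$ starting in $N^1$ and all steps of $f_2$ starting in $N^2$. This set is compact. We make four choices.

First, take an open neighborhood $O$ of $S$ in $X$ such that
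\[
\clos O\cap X^i\subset U^i\quad\text{for } i=1,2.
\]
In particular, $\clos O\subset Q$.

Second, take $m\geq1$ such that, for $i=1,2$:
\begin{itemize}
\item[(A)] If $f_i^p(z)\in\clos U^i$ for all $|p|\leq m$, then both steps of $f_i$ adjacent to $z$ lie in $O$.
\end{itemize}
This is possible because the points $z$ satisfying the hypothesis form compact sets which decrease to $S\cap X^i$ as $m\to\infty$, whereas the conclusion holds in a neighborhood of $S\cap X^i$ by Proposition~\ref{prop:invariant}.

Third, using Proposition~\ref{prop:compact}, take $\tau\geq mh$ such that every segment in $Q$ lasting $\tau$ makes at least $m$ turns. Then, for $i=1,2$:
\begin{itemize}
\item[(B)] Any $m$ consecutive steps of $f_i$ in $Q$ last at most $\tau$ in total. A segment in $Q$ which lasts at least $\tau$ and begins (ends) in $X^i$ begins (ends) with $m$ steps of $f_i$.
\end{itemize}

Fourth, by the same proposition, take an integer $k_0\geq2m$ such that every segment in $Q$ making at least $k_0$ turns lasts at least $4\tau$.

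A segment is \emph{long} if it starts in $X_0$ and makes an integer number $k\geq k_0$ of turns. A long segment is \emph{$(i,j)$-admissible} if it consists of three consecutive parts:
\begin{itemize}
\item the \emph{head}, made of $m$ steps of $f_i$ with all vertices in $U^i$,
\item the \emph{body}, contained in $O$,
\item the \emph{tail}, made of $m$ steps of $f_j$ with all vertices in $U^j$.
\end{itemize}
It is \emph{weakly $(i,j)$-admissible} if this holds with $U^i$, $O$, $U^j$ replaced by their closures. In either case the segment lies in $Q$, so its head and tail last at most $\tau$ each and its body lasts at least $2\tau$.

\begin{lemma}
\label{lem:weak}
A weakly $(i,j)$-admissible segment which ends in $U^j$ is $(i,j)$-admissible.
\end{lemma}

\begin{proof}
Continue the $f_i$-orbit of the head forward through the body. Its points there belong to $\clos O\cap X^i\subset U^i$. Fix a moment of the body at least $\tau$ before the body ends, and let $z$ be the last point of the orbit reached by that moment. The $m$ predecessors of $z$ lie in the head or the body, and by (B) its $m$ successors lie in the body. By (A), the step starting at $z$, which covers the chosen moment, lies in $O$.

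So the body lies in $O$, except possibly for its last $\tau$ units of time. The same argument, applied to the $f_j$-orbit of the tail continued backward, shows that the body lies in $O$ except possibly for its first $\tau$ units of time. Since it lasts at least $2\tau$, all of it lies in $O$. Finally, the head ends in $U^i$ and the tail ends in $U^j$, so by (I1) all their vertices are in $U^i$ and $U^j$, respectively.
\end{proof}

\begin{lemma}
\label{lem:cut}
Let $\sigma$ consist of a long segment $\sigma'$ followed by a long segment $\sigma''$, and let $i,j,l$ be arbitrary. Then $\sigma$ is $(i,l)$-admissible if and only if $\sigma'$ is $(i,j)$-admissible and $\sigma''$ is $(j,l)$-admissible.
\end{lemma}

\begin{proof}
Let $z\in X_0\subset X^j$ be the point where $\sigma'$ ends. If $\sigma$ is admissible, its body extends for at least $3\tau$ on each side of $z$. By (B) it contains $m$ steps of $f_j$ on each side of $z$, and their vertices lie in $O\cap X^j\subset U^j$. These steps serve as the tail of $\sigma'$ and the head of $\sigma''$.

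Conversely, let $\sigma'$ and $\sigma''$ be admissible. By (B), the body of $\sigma'$ ends and the body of $\sigma''$ begins with $m$ steps of $f_j$. Hence $f_j^p(z)\in U^j$ for $|p|\leq2m$. By (A), the tail of $\sigma'$ and the head of $\sigma''$ lie in $O$. Together with the two bodies they form the body of $\sigma$.
\end{proof}

\subsection{Transition maps}
For $x\in X_0$ let $\sigma_k(x)$ denote the segment $(x,T_k(x))$, which runs from $x$ to $\Pi^k(x)$. For $k\geq k_0$ define $\Lambda^{ij}_k\colon Y^i\to Y^j$ by $\Lambda^{ij}_k(\ast):=\ast$ and
\[
\Lambda^{ij}_k(x):=
\begin{cases}
\Pi^k(x),&\text{if $\sigma_k(x)$ exists and is $(i,j)$-admissible},\\
\ast,&\text{otherwise}.
\end{cases}
\]

\begin{prop}
\label{prop:transition}
For $k,k'\geq k_0$,
\begin{itemize}
\item[(a)] $\Lambda^{ij}_k$ is continuous,
\item[(b)] $\Lambda^{jl}_{k'}\circ\Lambda^{ij}_k=\Lambda^{il}_{k+k'}$,
\item[(c)] $\Lambda^{22}_k$ is the $k$-th iterate of $\Pi_{(N^2,L^2)}$.
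\end{itemize}
\end{prop}

\begin{proof}
(a) The displayed formula makes sense on all of $N^i_0$ and gives $\ast$ on $L^i_0$, so it suffices to prove continuity on $N^i_0$. Let $x_p\to x$ in $N^i_0$. The head of $\sigma_k(x)$ ends at time $mh$ or $T_m(x)$, and its tail begins at time $T_k(x)-mh$ or $T_{k-m}(x)$. These times are continuous on the open set where $T_k$ is defined.

Suppose that $\sigma_k(x)$ is admissible. For large $p$ the segment $\sigma_k(x_p)$ exists and its body lies in the open set $O$. Its head starts in $N^i$ and its tail starts in $O\cap X^j\subset N^j$, so (I2) applies to both. Thus $\sigma_k(x_p)$ is admissible for large $p$, and $\Lambda^{ij}_k(x_p)=\Pi^k(x_p)\to\Pi^k(x)$.

Suppose that $\Lambda^{ij}_k(x)=\ast$ but $\Lambda^{ij}_k(x_p)\not\to\ast$. After passing to a subsequence, all $\sigma_k(x_p)$ are admissible and $\Pi^k(x_p)\to y\in U^j$. These segments lie in $Q$, so $\sigma_k(x)$ exists by Proposition~\ref{prop:compact}. Being their limit, it is weakly admissible and ends at $y$. By Lemma~\ref{lem:weak} it is admissible, a contradiction.

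(b) This is Lemma~\ref{lem:cut}.

(c) By (A) and the choice of $O$, the segment $\sigma_k(x)$ is $(2,2)$-admissible exactly when $x,\Pi(x),\dots,\Pi^k(x)\in U^2$.
\end{proof}

\subsection{The homomorphism induced by $\Lambda^{11}_k$}
For points of $C$ we can interpolate between the quotient map and $\Lambda^{11}_k$. Let $q\colon N\to N/L$ be the quotient map and let $\overline f$ be the index map of $\phi^h$ on $N/L$. We regard $Y^1$ as a compact subspace of $N/L$. Define
\[
G\colon C\times[0,\infty)\to N/L,\qquad
G(x,ph+s):=\overline f^{\,p}(q(\phi(x,s))),
\]
where $p=0,1,\dots$ and $s\in[0,h]$. By (I1), $\overline f(q(x))=q(\phi^h(x))$ for $x\in C$, so $G$ is well defined and continuous. Explicitly, $G(x,t)=\phi(x,t)$ if
\begin{equation}
\label{eq:backward}
\phi(x,t-ph)\in U^1\quad\text{for all integers $p$ with } 0\leq ph\leq t,
\end{equation}
and $G(x,t)=\ast$ otherwise. In the former case the segment $(x,t)$ lies in $Q$. Now measure the progress in turns instead of time: put
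\[
g(x,a):=
\begin{cases}
G(x,T_a(x)),&\text{if $T_a(x)$ exists},\\
\ast,&\text{otherwise}.
\end{cases}
\]
Clearly $g(x,0)=q(x)$, and $g(x,a)=\ast$ for $x\in B$.

\begin{lemma}
\label{lem:g}
The map $g\colon C\times[0,\infty)\to N/L$ is continuous, and
\begin{equation}
\label{eq:g}
g(x,k)=\Lambda^{11}_k(q(x))\quad\text{for $x\in C_0$ and integers $k\geq k_0$}.
\end{equation}
\end{lemma}

\begin{proof}
The map $g$ is continuous on the open set where $T_a(x)$ exists. If $(x,a)$ is a limit of points at which $g\neq\ast$, then $T_a(x)$ exists by Proposition~\ref{prop:compact}. So $g=\ast$ near each remaining point, and $g$ is continuous.

Assume that at least one side of \eqref{eq:g} differs from $\ast$. Then $\sigma_k(x)$ exists and lies in $Q$, and $t:=T_k(x)\geq4mh$. Moreover, the last $m$ steps of $f_1$ in $\sigma_k(x)$ have their vertices in $U^1$, and
\[
K:=\phi(x,[mh,t-mh])\subset O.
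\]
Indeed, for the right-hand side this is part of admissibility, and for the left-hand side it follows from \eqref{eq:backward} and (A).

On $[mh,t-mh]$ the path $G(x,\cdot)$ takes values in the union of the disjoint compact sets $K$ and $\{\ast\}$. By connectedness,
\[
G(x,mh)\neq\ast\iff G(x,t-mh)\neq\ast.
\]
In view of what we know about the body and the tail, the first condition says that $\sigma_k(x)$ is $(1,1)$-admissible, and the second says that $G(x,t)\neq\ast$. Hence both sides of \eqref{eq:g} equal $\Pi^k(x)$.
\end{proof}

Let $E$ be the linear span of the cycles $u_1,\dots,u_n$, and let $A$ act on $E$ through this basis. By the ANR assumption, $u\mapsto H(q)[u]$ is an isomorphism $E\to H(Y^1,\ast)$. Let $\alpha$ be the endomorphism of $H(Y^1,\ast)$ corresponding to $A$.

\begin{prop}
\label{prop:power}
$H(\Lambda^{11}_k)=\alpha^k$ for all $k\geq k_0$.
\end{prop}

\begin{proof}
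Let $u$ be one of $u_1,\dots,u_n$. By assumption, \eqref{eq:contiguous} holds for $v=Au$ with $|c|\subset\widetilde C_{[0,1]}$ and $|d|\subset\widetilde B_{[0,1]}$. Simplices over $0$ cannot cancel simplices over $1$, so this equation and its boundary show that $|u|\subset C_0$ and $|\partial u|\subset B_0$. Thus $E$ consists of cycles of $(C_0,B_0)$.

For integers $k\geq0$ put $g_k:=g(\cdot,k)\colon(C_0,B_0)\to(Y^1,\ast)$. If $k\geq1$, the continuous map
\[
(\widetilde C_{[0,1]},\widetilde B_{[0,1]})\to(Y^1,\ast),\qquad (x,a)\mapsto g(x,k-a)
\]
equals $g_k$ over $0$ and $g_{k-1}$ over $1$. Applying it to \eqref{eq:contiguous} gives
\[
H(g_k)[u]=H(g_{k-1})[Au].
\]
By linearity this holds for all $u\in E$. Since $g_0=q$ on $C_0$, induction yields $H(g_k)[u]=H(q)[A^ku]=\alpha^kH(q)[u]$. For $k\geq k_0$ the left-hand side is $H(\Lambda^{11}_k)H(q)[u]$ by \eqref{eq:g}.
\end{proof}

\subsection{End of the proof}
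\label{ssec:end}
Put $\beta:=H(\Pi_{(N^2,L^2)})$. For all $k\geq k_0$ we have $H(\Lambda^{11}_k)=\alpha^k$ and $H(\Lambda^{22}_k)=\beta^k$. Fix such a $k$ and set
\[
\gamma:=H(\Lambda^{12}_{2k}),\qquad\delta:=H(\Lambda^{21}_{2k}).
\]
By Proposition~\ref{prop:transition}\,(b), $\delta\gamma=\alpha^{4k}$, $\gamma\delta=\beta^{4k}$, and
\[
\gamma\alpha=H(\Lambda^{12}_k)\alpha^{k+1}=H(\Lambda^{12}_{2k+1})
=\beta^{k+1}H(\Lambda^{12}_k)=\beta\gamma.
\]
Exchanging the indices $1$ and $2$ gives $\delta\beta=\alpha\delta$. By Proposition~\ref{prop:leray}, $R\beta$ is conjugate to $R\alpha$, hence to $RA$. As $R\beta$ represents $CH(S_0,\Pi)$, Theorem~\ref{thm:main} is proved.\qed

\subsection{Proof of Corollary~\ref{cor:homotopy}}
Since $F_0=\id$, we have $(C_0,B_0)=(N_0,L_0)$. For $k\geq1$ the map $(x,a)\mapsto g(F_a(x),k-a)$ is a homotopy from $g_k$ to $g_{k-1}\circ F_1$ through maps $(N_0,L_0)\to(Y^1,\ast)$. Hence $g_k$ is homotopic to $q\circ F_1^k$ for all $k$. For $k\geq k_0$, \eqref{eq:g} shows that $\Lambda^{11}_k$ is homotopic to the $k$-th iterate of $\overline F_1$ relative to $\ast$. Now Subsection~\ref{ssec:end} applies with $\alpha:=H(\overline F_1)$.\qed

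\appendix
\section{}
\label{sec:app}

\subsection{Proof of Proposition~\ref{prop:leray}}
Since $\gamma\alpha=\beta\gamma$, the map $\gamma$ sends $\ker\alpha^p$ into $\ker\beta^p$ and $\operatorname{im}\alpha^p$ into $\operatorname{im}\beta^p$ for all $p$. It therefore induces a map $\widehat\gamma$ with $\widehat\gamma\,R\alpha=R\beta\,\widehat\gamma$. Likewise $\delta$ induces a map $\widehat\delta$. The compositions $\widehat\delta\widehat\gamma=(R\alpha)^r$ and $\widehat\gamma\widehat\delta=(R\beta)^r$ are bijective, hence so is $\widehat\gamma$.\qed

\subsection{Proof of Proposition~\ref{prop:compact}}
Choose $\eta>0$ with $Q\times[0,\eta]\subset D$. Let segments $(x_p,t_p)$ in $Q$ converge to $(x,t)\in Q\times[0,\infty)$. Then $\phi(x,s)\in Q$ for each $s\in[0,t)$ at which it is defined. A trajectory can be continued for time $\eta$ from every point of $Q$, so $(x,t)$ is a segment in $Q$. Thus the segments in $Q$ form a closed subset of $Q\times[0,\infty)$, which gives the first assertion. The second follows, because $\vartheta(\cdot,\eta)$ has a positive lower bound on $Q$, and so a bound on the number of turns bounds the duration.\qed

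\subsection{Proof of Proposition~\ref{prop:invariant}}
Trajectories of points of $S$ are defined for all times, and each set $\phi^s(S)$ is invariant under $\phi^h$. For small $|s|$ it lies in $N\setminus L$, hence in $S$. By iteration, $\phi^s(S)\subset S$ for all $s\in\mathbb R$.

By Proposition~\ref{prop:compact}, a trajectory in $S$ makes infinitely many turns in both directions, so $\Pi(S_0)=S_0$. Take a compact neighborhood $W$ of $S_0$ in $X_0$ such that $T_1$ is defined on $W$ and $\phi(x,[0,T_1(x)])\subset N\setminus L$ for $x\in W$. A full orbit of $\Pi$ in $W$ lies on a full trajectory of $\phi$ in $N\setminus L$, hence in $S$. Thus $\Inv W=S_0$.\qed

\begin{thebibliography}{9}

\bibitem{fr} J.~Franks and D.~Richeson, \emph{Shift equivalence and the Conley index}, Trans. Amer. Math. Soc. 352 (2000), 3305--3322.

\bibitem{mor} Y.~Morita, \emph{Conley index theory without index pairs. I: The point-set level theory}, arXiv:2109.10588.

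\bibitem{m-tams} M.~Mrozek, \emph{Leray functor and cohomological Conley index for discrete dynamical systems}, Trans. Amer. Math. Soc. 318 (1990), 149--178.

\bibitem{m-rm} M.~Mrozek, \emph{The Conley index on compact ANR's is of finite type}, Results Math. 18 (1990), 306--313.

\bibitem{msw} M.~Mrozek, R.~Srzednicki, and F.~Weilandt, \emph{A topological approach to the algorithmic computation of the Conley index for Poincar\'e maps}, SIAM J. Appl. Dyn. Syst. 14 (2015), 1348--1386.

\bibitem{rs} J.~W.~Robbin and D.~Salamon, \emph{Dynamical systems, shape theory and the Conley index}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 375--393.

\bibitem{sal} D.~Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. 291 (1985), 1--41.

\bibitem{s} R.~Srzednicki, \emph{On determining the homological Conley index of Poincar\'e maps in autonomous systems}, arXiv preprint, June 2021.

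\end{thebibliography}

\end{document}
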